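\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathsf{T}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\title{Deep Regression Hyperplanes in Strongly Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deep regression problem is: given observations $(a_i,b_i)\in\R^d\times\R$, $i\in[n]$, find a fit $\beta\in\R^d$ such that every ray from $\beta$ meets, or is parallel to, many of the hyperplanes $\{x:\langle a_i,x\rangle=b_i\}$. The smallest such count is the regression depth of $\beta$. A fit of depth $\lceil n/(d+1)\rceil$ always exists, as conjectured by Rousseeuw and Hubert and proved by Amenta, Bern, Eppstein and Teng and by Mizera. Both proofs are topological, and the known algorithms for finding deep fits take time exponential in $d$.

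We give a deterministic strongly polynomial algorithm that finds a fit of depth at least $\lceil n/(2d)\rceil$, together with a certificate. This is within a factor of two of the best possible guarantee. For the stricter notion in which parallel hyperplanes are not counted, the same bound holds on all balanced designs and is exactly optimal. The algorithm replaces the fixed point argument by a reweighting that does not depend on the fit. We compute the weights from a frame scaling without taking square roots, and then balance the signs of the residuals by a variable fixing method that needs no linear programming solver. We also obtain deep fits for regression with several responses.
\end{abstract}

\section{Introduction}

This paper is about the following search problem.

\begin{definition}[Deep Regression]\label{d:depth}
We are given nonzero vectors $a_1,\dots,a_n\in\R^d$, called the \textbf{design}, and \textbf{responses} $b_1,\dots,b_n\in\R$. A \textbf{fit} $\beta\in\R^d$ has residuals $r_i:=b_i-\langle a_i,\beta\rangle$ and \textbf{regression depth}
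\[ \depth(\beta):=\min_{v\in\R^d\setminus\{0\}}\big|\{i\in[n]: r_i\langle a_i,v\rangle\ge 0\}\big|. \]
The goal is to find a fit of large depth.
\end{definition}

In the usual statistical setting $a_i=(x_i,1)$, and $\beta$ is a hyperplane fitted to the points $(x_i,b_i)\in\R^d$. Its depth is the number of observations that must be deleted before $\beta$ can be tilted to a vertical position without touching any that remain. Dually, each observation is a hyperplane $\{x:\langle a_i,x\rangle=b_i\}$, and the set in Definition~\ref{d:depth} consists of the hyperplanes that the ray from $\beta$ in direction $v$ meets or is parallel to. Rousseeuw and Hubert \cite{RH1,RH2} introduced this notion as the analogue of Tukey depth for robust regression. They conjectured the following counterpart of the centerpoint theorem, which was proved soon afterwards.

\begin{theorem}[\cite{ABET,Mizera}]\label{t:existence}
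Every set of $n$ points in $\R^d$ has a hyperplane of regression depth at least $\lceil n/(d+1)\rceil$.
\end{theorem}

Neither proof gives an efficient procedure. In the plane, a deepest fit can be found in $O(n\log n)$ time \cite{LS}. In dimension $d$ one can search the dual arrangement in time $n^{O(d)}$, or approximate the maximum depth in linear time with constants exponential in $d$ \cite{ABET,vKMRSSS}. To our knowledge, no algorithm that is polynomial in both $n$ and $d$ was known to guarantee even depth $n/\poly(d)$.

For centerpoints, the corresponding question has been resolved in the last two years. After the work of Cherapanamjeri \cite{Cher} and of Dutta and Pisula \cite{DP}, Dutta and Dutta \cite{DD} found a point of Tukey depth $n/(2(d+1))$ deterministically, and Hajiaghayi \cite{Haj} reached the sharp bound with a randomized algorithm. Theorem~\ref{t:existence} is deduced from the centerpoint theorem in \cite{ABET}, but the deduction goes through Brouwer's theorem, so it does not transfer these algorithms.

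We show that the optimal order of depth can be reached efficiently in every dimension.

\begin{theorem}[Main Theorem (Informal)]
A fit of regression depth at least $\lceil n/(2d)\rceil$, and a certificate of this depth, can be computed in deterministic strongly polynomial time.
\end{theorem}

No general position assumption is needed, and the depth is measured on the exact input. The certificate matters because evaluating the depth of a given fit contains the densest hemisphere problem, which is NP-hard \cite{JP}.

Our bound is smaller than that of Theorem~\ref{t:existence} by the factor $2d/(d+1)<2$. We do not know whether this factor can be removed in polynomial time. There is, however, a natural variant for which our constant is the right one. Define the \textbf{transversal depth} of $\beta$ as in Definition~\ref{d:depth}, counting only those $i$ with $\langle a_i,v\rangle\ne0$. Call a design \textbf{balanced} if every $k$-dimensional linear subspace contains at most $kn/d$ of the $a_i$; designs in general position with $n\ge d$ are balanced. On balanced designs our fit has transversal depth at least $\lceil n/(2d)\rceil$, and this cannot be improved (Proposition~\ref{p:tight}).

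The method also applies to regression with $p$ regressors and $q$ responses, as studied by Bern and Eppstein \cite{BE}. There a fit of depth $n/(pq+1)$ exists \cite{Mizera}, and we compute one of depth $n/(p(2q+p+1))$ (Theorem~\ref{t:multi}).

Below we outline the proof (Section~\ref{ss:techniques}), compare it with earlier work (Section~\ref{ss:previous}), and specify the model of computation (Section~\ref{ss:model}).

\subsection{Techniques}\label{ss:techniques}

Suppose for the moment that no residual is zero. Then $\depth(\beta)$ is the Tukey depth of the origin among the signed vectors $\sign(r_i)a_i$. A known way to certify Tukey depth is to exhibit weights $w_i\ge0$ with two properties \cite{Cher,DD}. The weighted vectors should be \emph{spread}, meaning that in every direction no single vector contributes more than a $1/\kappa$ fraction of the total absolute projection. They should also \emph{sum to zero}. Then in every direction half of the total comes from the positive side, so that side holds at least $\kappa/2$ vectors.

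The difficulty is that the configuration moves with $\beta$, so the weights and the fit appear to depend on each other. However, it moves only by changes of sign, and being spread is invariant under such changes. We can therefore choose the weights once, from the design alone, with $\kappa\approx n/d$. What remains is the equation
\[ \sum_{i=1}^n w_i\sign(r_i)\,a_i=0 . \]
This is the optimality condition of the convex function $\beta\mapsto\sum_i w_i|b_i-\langle a_i,\beta\rangle|$, so no fixed point theorem is needed. These observations already give a weakly polynomial algorithm. Two more steps make it strongly polynomial.

The first concerns the weights. Frame scaling produces their \emph{squares}, and square roots are not available in our model. We show that the spread property follows from a system of inequalities $w_j\ge G_{ij}w_i$ with rational coefficients. The square roots prove that the system is feasible, and a longest path computation finds a rational solution.

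The second concerns the balancing equation. We need an approximate solution in which the signs are exactly those of the residuals. A good objective value does not suffice, because it says nothing about the signs of very small residuals. We fix the signs from the largest scale downwards. Each phase first zeroes a well-conditioned set of the undecided residuals, which jumps directly to the next scale at which something happens. After this jump, no short move can make all undecided residuals small. A coordinate ascent then reduces the complementarity gap using only short moves. Some residual therefore stays large, and its sign can be fixed permanently.

\subsection{Relation to Previous Work}\label{ss:previous}

We go through the components of the algorithm in order.

\textbf{Depth from isotropy}: Radial isotropic position is due to Barthe \cite{Barthe} and Forster \cite{Forster}. Cherapanamjeri \cite{Cher} was the first to use it for centerpoints. The closest work to ours is that of Dutta and Dutta \cite{DD}, who apply a single transform to the lifted points and output a weighted mean. The counting step in our Lemma~\ref{l:depth} is a variant of their Lemma~9. What is new is the use of sign invariance to treat a configuration that depends on the unknown fit.

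\textbf{The estimator}: Least absolute deviation regression with weights that discount high-leverage observations is familiar in robust statistics. In particular, Martin, Yohai and Zamar \cite{MYZ} study weights inversely proportional to the norms of the regressors. That literature is concerned with bias and breakdown under contamination, whereas we prove a worst-case bound on depth.

\textbf{Computing the weights}: We use the frame scaling algorithm of Dadush and Ramachandran \cite{DR} as a black box. When no scaling exists we pass to a dense subspace, as in the Forster decomposition of Diakonikolas, Kane and Tzamos \cite{DKT} and in Lemma~12 of \cite{DD}. To remove the square roots we use the classical link between cycle products and diagonal similarity \cite{FP}.

\textbf{Balancing the signs}: The balancing equation is the optimality condition of a linear program. Linear programming was recently shown to be strongly polynomial \cite{OpenAI}, with a bound of $O(nm^2+m^{50})$ operations for $m$ constraints and $n$ variables \cite{LTF}. We only need an approximate solution, and we give a short direct algorithm with a much smaller exponent. It combines variable fixing in the style of Tardos \cite{Tardos}, an augmented Lagrangian step, and Knuth's local search for a basis of large determinant \cite{Knuth}.

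\subsection{Strongly Polynomial Time}\label{ss:model}

We count arithmetic operations and comparisons, and we require all intermediate numbers to have polynomial bit size when the input is rational. The algorithm of \cite{DR} controls bit sizes with a rounding operation, as allowed in Section~1.3 of \cite{GLS}, and we inherit this convention. The remaining steps use neither rounding nor square roots of quantities derived from the data.

\subsection{Notation}

We assume $d\le n$, and write $A\in\R^{n\times d}$ for the matrix with rows $a_i^{\Tr}$. The entry-wise product of vectors is $x\circ y$, and $x_F$ is the restriction of $x$ to $F\subseteq[n]$. For a matrix $\Pi$, we write $\Pi_{BB}$ for a principal submatrix and $\Pi_{\cdot B}$ for a column submatrix. Norms of empty vectors are $0$ and determinants of empty matrices are $1$.

\subsection{Organization}

Section~\ref{s:main} states the algorithm and shows why its output is deep. Section~\ref{s:weights} constructs the weights and Section~\ref{s:balance} balances the signs. Section~\ref{s:together} completes the proof of the main theorem and discusses tightness. Section~\ref{s:multi} treats several responses.

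\section{Main Algorithm and Analysis}\label{s:main}

We first name the two conditions from Section~\ref{ss:techniques}. The first is stated for arbitrary vectors, since we will use it again in Section~\ref{s:multi}.

\begin{definition}\label{d:spread}
For vectors $u_1,\dots,u_n\in\R^D$ and weights $w\in\R^n_+$, let
\[ \cL(w):=\big\{(w_i\langle u_i,v\rangle)_{i\in[n]} : v\in\R^D\big\}\subseteq\R^n . \]
The weights are \textbf{$\kappa$-spread} if at least $\kappa$ of them are nonzero and $\kappa\|t\|_\infty\le\|t\|_1$ for all $t\in\cL(w)$.
\end{definition}

\begin{definition}\label{d:balanced}
A vector $\sigma\in[-1,1]^n$ is \textbf{aligned} with $\rho\in\R^n$ if $\sigma_i\rho_i=|\rho_i|$ for all $i$. It is \textbf{$\eps$-orthogonal} to a subspace $\cL\subseteq\R^n$ if $\|\Pi\sigma\|_2\le\eps$, where $\Pi$ is the orthogonal projection onto $\cL$.
\end{definition}

Thus $\sigma_i=\sign(\rho_i)$ when $\rho_i\ne0$, and $\sigma_i$ may be fractional when $\rho_i=0$.

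\begin{alg}[$\operatorname{Main}(A,b)$]\label{a:main}\
\begin{enumerate}
\item Set $\eps:=1/(4n)$ and $\kappa:=n/((1+\eps)d)$.
\item Compute $\kappa$-spread weights $w$ for $a_1,\dots,a_n$ (Theorem~\ref{t:weights}).
\item Compute $\rho\in w\circ b+\cL(w)$ and a vector $\sigma$ that is aligned with $\rho$ and $\eps$-orthogonal to $\cL(w)$ (Theorem~\ref{t:balance}).
\item Output any solution $\beta$ of the linear system $w\circ(b-A\beta)=\rho$.
\end{enumerate}
\end{alg}

\begin{theorem}\label{t:main}
Algorithm~\ref{a:main} outputs a fit with $\depth(\beta)\ge\lceil n/(2d)\rceil$. If the design is balanced, the same bound holds for the transversal depth. The algorithm is deterministic and strongly polynomial. It makes at most $d$ calls to frame scaling, each with precision $\Omega(1/n^2)$, and uses $O(n^{11}\log^3(2n))$ further operations.
\end{theorem}

The proof is given in Section~\ref{s:together}, once both subroutines are in place. Here we show that their guarantees imply depth.

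\begin{lemma}\label{l:depth}
Let $w$ be $\kappa$-spread for $a_1,\dots,a_n$, and let $\beta$ be a fit with residual vector $r$. Suppose that some $\sigma$ is aligned with $w\circ r$ and $\eps$-orthogonal to $\cL(w)$. Then
\[ \depth(\beta)\ge(1-\eps)\kappa/2 . \]
If all weights are positive and the $a_i$ span $\R^d$, the same bound holds for the transversal depth.
\end{lemma}

\begin{proof}
Fix $v\ne0$ and let $t_i:=w_i\langle a_i,v\rangle$. If $t=0$, then $\langle a_i,v\rangle=0$ whenever $w_i>0$, so at least $\kappa$ indices are counted in Definition~\ref{d:depth}. This case cannot occur under the hypothesis of the last sentence of the lemma.

Suppose $t\neq0$, and let
\[ C:=\{i: t_i\ne0,\ r_i\langle a_i,v\rangle\ge0\}. \]
The indices in $C$ are counted by both notions of depth. If $i\notin C$ and $t_i\ne0$, then $w_ir_i$ and $t_i$ are nonzero and have opposite signs, so $\sigma_it_i=-|t_i|$. Therefore
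\[ -\eps\|t\|_1\le\langle\sigma,t\rangle\le2\|t_C\|_1-\|t\|_1\le\Big(\frac{2|C|}{\kappa}-1\Big)\|t\|_1, \]
where the first step uses $|\langle\sigma,t\rangle|=|\langle\Pi\sigma,t\rangle|\le\eps\|t\|_2$, the second uses $\sigma_it_i\le|t_i|$ on $C$, and the third uses that $w$ is $\kappa$-spread. Dividing by $\|t\|_1$ gives $|C|\ge(1-\eps)\kappa/2$.
\end{proof}

\begin{remark}
By the subgradient optimality condition, the minimizers of $\sum_iw_i|b_i-\langle a_i,\beta\rangle|$ are exactly the fits that satisfy the hypothesis with $\eps=0$. So every such minimizer has depth at least $\kappa/2$. The weights do not involve $b$, and one set of weights serves all response vectors.
\end{remark}

\section{Computing the Weights}\label{s:weights}

This section proves the following guarantee for step 2 of Algorithm~\ref{a:main}.

\begin{theorem}\label{t:weights}
Given nonzero $u_1,\dots,u_n\in\R^D$ and $\eps\in(0,1)$, we can compute $\kappa$-spread weights for $\kappa:=n/((1+\eps)D)$. This takes at most $D$ calls to frame scaling with precision $\eps D/n$, and $O(n^3+nD^3)$ further operations. If every $k$-dimensional subspace contains at most $kn/D$ of the vectors, then all weights are positive.
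\end{theorem}

The following is the only external result that our algorithms rely on.

\begin{theorem}[Frame Scaling \cite{DR}]\label{t:DR}
Let $u_1,\dots,u_m$ span $\R^k$, let $c\in\R^m$ be positive with $\sum_jc_j=k$, and let $\delta>0$. A deterministic algorithm using $\poly(m,\log(2+1/\delta))$ operations returns one of the following:
\begin{enumerate}
\item a positive $z\in\R^m$ whose leverage scores $\ell_j:=z_ju_j^{\Tr}\big(\sum_lz_lu_lu_l^{\Tr}\big)^{-1}u_j$ satisfy $\|\ell-c\|_2\le\delta$;
\item a set $T\subseteq[m]$ with $\sum_{j\in T}c_j>\rk\{u_j:j\in T\}$.
\end{enumerate}
On rational input, all intermediate numbers have polynomial bit size.
\end{theorem}

We first use it to write a large subset of the vectors as combinations of one another with small coefficients.

\begin{lemma}\label{l:H}
In the setting of Theorem~\ref{t:weights}, we can compute a set $I\subseteq[n]$ with $|I|\ge n/D$, a positive $z\in\R^I$, and a matrix $H\in\R^{I\times I}$ such that for all $i,j\in I$,
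\[ u_i=\sum_{l\in I}H_{il}u_l\qquad\text{and}\qquad\kappa|H_{ij}|\le\sqrt{z_j/z_i}. \]
Under the subspace condition of Theorem~\ref{t:weights}, we have $I=[n]$.
\end{lemma}

\begin{proof}
Start with $I=[n]$, and let $k$ denote the rank of $\{u_i\}_{i\in I}$. We maintain $|I|/k\ge n/D$. Choose $k$ of the $D$ coordinates so that restriction to them is injective on the span of these vectors, and let $\bar u_i\in\R^k$ be the restricted vectors. Apply Theorem~\ref{t:DR} to them with $c_i=k/|I|$ and $\delta=\eps D/n$.

Suppose it returns a set $T$, of rank $k'$. Then $k|T|/|I|>k'$. Hence $T$ is nonempty, $1\le k'<k$, and $|T|/k'>|I|/k$. We replace $I$ by $T$ and repeat. The rank drops each time, so there are at most $D$ calls. Under the subspace condition the vectors span $\R^D$ and no such $T$ exists, so the first call succeeds.

When a vector $z$ is returned, put $M:=\sum_{l\in I}z_l\bar u_l\bar u_l^{\Tr}$ and $H_{ij}:=z_j\bar u_i^{\Tr}M^{-1}\bar u_j$. Then $\sum_lH_{il}\bar u_l=MM^{-1}\bar u_i=\bar u_i$, and by injectivity the same identity holds for the $u_i$. The matrix $P_{ij}:=\sqrt{z_iz_j}\,\bar u_i^{\Tr}M^{-1}\bar u_j$ is positive semidefinite, and its diagonal entries are the leverage scores. So
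\[ |P_{ij}|\le\sqrt{P_{ii}P_{jj}}\le\frac{k}{|I|}+\frac{\eps D}{n}\le\frac1\kappa . \]
Since $H_{ij}=\sqrt{z_j/z_i}\,P_{ij}$, the bound follows.
\end{proof}

The weights $\sqrt{z_i}$ would now suffice, but we cannot compute them. We use them only to show that a longest path problem is bounded.

\begin{proof}[Proof of Theorem~\ref{t:weights}]
Take $I,z,H$ from Lemma~\ref{l:H}. In the complete digraph on $I$, with loops, give the arc $(i,j)$ the gain $G_{ij}:=\kappa|H_{ij}|$. The gain of a walk is the product of the gains of its arcs, and a walk with no arcs has gain $1$. The bounds $G_{ij}\le\sqrt{z_j/z_i}$ telescope, so every closed walk has gain at most $1$.

For $j\in I$, let $w_j\ge1$ be the largest gain of a walk ending at $j$, and set $w_j:=0$ for $j\notin I$. Deleting a closed subwalk does not decrease the gain, so the maximum is attained by a simple path. The multiplicative Bellman--Ford recursion therefore computes $w$ in $O(n^3)$ operations. Every number it produces is a product of at most $n$ gains, so bit sizes stay polynomial.

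Extending a best walk to $i$ by one arc shows $w_j\ge w_iG_{ij}$. For $t=(w_i\langle u_i,v\rangle)_i$ and $i\in I$ we obtain
\[ \kappa|t_i|=\kappa w_i\Big|\sum_{j\in I}H_{ij}\langle u_j,v\rangle\Big|\le\sum_{j\in I}w_iG_{ij}|\langle u_j,v\rangle|\le\|t\|_1 . \]
For $i\notin I$ we have $t_i=0$. Finally, the number of nonzero weights is $|I|\ge n/D\ge\kappa$.
\end{proof}

\section{Balancing the Residual Signs}\label{s:balance}

We now implement step 3 of Algorithm~\ref{a:main}. This section works for an arbitrary subspace.

\begin{theorem}\label{t:balance}
Given the orthogonal projection $\Pi$ onto a subspace $\cL\subseteq\R^n$, a vector $\rho^0\in\R^n$ and $\eps\in(0,1/2]$, Algorithm~\ref{a:balance} finds $\rho\in\rho^0+\cL$ and a vector $\sigma$ that is aligned with $\rho$ and $\eps$-orthogonal to $\cL$. It uses $O(n^9\eps^{-2}\log^3(n/\eps))$ operations. On rational input, all intermediate numbers have polynomial bit size.
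\end{theorem}

Let $C_0$ be a sufficiently large absolute constant, and set
\[ \frac1\eta:=\Big\lceil\frac{C_0n^2}{\eps}\Big\rceil\Big\lceil\log_2\frac n\eps\Big\rceil,\qquad h:=\frac{\eta^2}{8n},\qquad\tau:=\frac{\eta}{32n},\qquad R:=\frac{32n^2}{\tau\eta}. \]
The entries of $\sigma$ will always lie on the grid $h\Z\cap[-1,1]$, which contains $\pm1$. We maintain a set $F$ of coordinates whose sign is undecided, and measure the failure of alignment on $F$ by
\[ \gap_F(\rho,\sigma):=\sum_{i\in F}\big(|\rho_i|-\sigma_i\rho_i\big). \]
Each term lies between $0$ and $2|\rho_i|$.

\begin{alg}[$\operatorname{Balance}(\Pi,\rho^0,\eps)$]\label{a:balance}
Set $\rho:=\rho^0$, $\sigma:=0$, $F:=[n]$, and repeat the following phase.
\begin{enumerate}
\item Compute $B\subseteq F$ by Lemma~\ref{l:basis}, and set $\rho\gets\rho-\Pi_{\cdot B}\Pi_{BB}^{-1}\rho_B$, so that $\rho_B=0$. Let $\mu:=\|\rho_F\|_\infty$. If $\mu=0$, output $(\rho,\sigma)$.
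\item Let $\theta_j:=\frac{\tau\mu}{4n}(4R)^{-j}$ for $0\le j\le n+1$, and let $\gamma:=2n\mu$. While $\gamma>\eta\theta_n$, update $(\rho,\sigma)$ by Lemma~\ref{l:halve} and halve $\gamma$.
\item Choose $j\in\{0,\dots,n\}$ such that no $|\rho_i|$ with $i\in F$ lies in $(\theta_{j+1},\theta_j)$. For every $i\in F$ with $|\rho_i|\ge\theta_j$, set $\sigma_i\gets\sign(\rho_i)$ and remove $i$ from $F$.
\end{enumerate}
\end{alg}

The inequality $\gap_F(\rho,\sigma)\le\gamma$ holds at the start of step 2, and Lemma~\ref{l:halve} preserves it. The index $j$ in step 3 exists because there are $n+1$ disjoint intervals and at most $n$ values. We describe the two subroutines next and then analyze the phases.

\subsection{Reducing the Gap}

The first subroutine halves the gap at a small cost in orthogonality. It is important that $\rho$ moves by an amount proportional to the gap, however ill-conditioned $\cL$ is.

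\begin{lemma}\label{l:halve}
Let $\sigma$ lie on the grid and let $\gap_F(\rho,\sigma)\le\gamma$, where $\gamma>0$. In $O(n^3/\eta^2)$ operations we can find $\rho'\in\rho+\cL$ and a grid vector $\sigma'$, equal to $\sigma$ outside $F$, such that
\[ \gap_F(\rho',\sigma')\le\gamma/2,\qquad\|\Pi(\sigma'-\sigma)\|_2\le\eta,\qquad\|\rho'-\rho\|_2\le2\gamma/\eta . \]
\end{lemma}

\begin{proof}
For $\Delta$ supported on $F$ with $\sigma':=\sigma+\Delta$ on the grid, define
\[ \phi(\Delta):=\langle\rho,\Delta\rangle-\frac{\gamma}{\eta^2}\|\Pi\Delta\|_2^2,\qquad\rho':=\nabla\phi(\Delta)=\rho-\frac{2\gamma}{\eta^2}\Pi\Delta . \]
Since $\sigma'_i\rho_i\le|\rho_i|$, we have $\langle\rho,\Delta\rangle\le\gap_F(\rho,\sigma)\le\gamma$. In particular $\phi\le\gamma$.

Start from $\Delta=0$. If $\gap_F(\rho',\sigma')>\gamma/2$, some $i\in F$ contributes more than $\gamma/(2n)$. For this $i$ we have $|\rho'_i|>\gamma/(4n)$ and $\sigma'_i\ne\sign(\rho'_i)$. Adding $h\sign(\rho'_i)$ to $\Delta_i$ therefore keeps $\sigma'$ on the grid, and it increases $\phi$ by
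\[ h|\rho'_i|-\frac{\gamma}{\eta^2}h^2\Pi_{ii}\ge\frac{h\gamma}{4n}-\frac{h\gamma}{8n}=\frac{h\gamma}{8n}, \]
where we used $\Pi_{ii}\le1$ and $h=\eta^2/(8n)$. So the gap is at most $\gamma/2$ after at most $8n/h=64n^2/\eta^2$ steps, each costing $O(n)$ operations.

At that point $\phi(\Delta)\ge0$, which gives $\frac{\gamma}{\eta^2}\|\Pi\Delta\|_2^2\le\langle\rho,\Delta\rangle\le\gamma$. Hence $\|\Pi\Delta\|_2\le\eta$ and $\|\rho'-\rho\|_2\le2\gamma/\eta$.
\end{proof}

\subsection{Jumping to the Next Scale}

Halving alone would take a number of steps that depends on the range of the residuals. The second subroutine finds coordinates that are cheap to set to zero and that approximately determine all other undecided coordinates.

\begin{lemma}\label{l:basis}
Given $F\subseteq[n]$, in $O(n^6\log(1/\tau))$ operations we can find $B\subseteq F$, possibly empty, such that $\Pi_{BB}$ is invertible and the following hold.
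\begin{enumerate}
\item For every $y\in\R^B$, the vector $t:=\Pi_{\cdot B}\Pi_{BB}^{-1}y\in\cL$ satisfies $t_B=y$ and $\|t\|_2\le(2n/\tau)\|y\|_\infty$.
\item For every $t\in\cL$ and $i\in F\setminus B$, we have $|t_i|\le2\|t_B\|_1+2\tau\|t\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_i$ be the $i$-th column of $\Pi$. Then $\|p_i\|_2\le1$, the matrix $\Pi_{BB}$ is the Gram matrix of $\{p_j\}_{j\in B}$, and $t_i=\langle p_i,t\rangle$ for $t\in\cL$. Define
\[ \vol(B):=\det(\Pi_{BB})/\tau^{2|B|}. \]
Start from $B=\emptyset$. As long as adding, removing or exchanging one element of $F$ more than doubles $\vol(B)$, make that change. We have $\vol(\emptyset)=1$ and $\vol\le\tau^{-2n}$, so there are $O(n\log(1/\tau))$ changes, each found with $O(n^2)$ determinants. The final set has $\vol(B)\ge1$, so $\Pi_{BB}$ is invertible.

No removal applies, so for $j\in B$,
\[ (\Pi_{BB}^{-1})_{jj}=\frac{\det(\Pi_{B-j,B-j})}{\det(\Pi_{BB})}\le\frac{2}{\tau^2}. \]
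For the vector in item 1, this gives
\[ \|t\|_2^2=y^{\Tr}\Pi_{BB}^{-1}y\le\tr(\Pi_{BB}^{-1})\|y\|_2^2\le\frac{2n^2}{\tau^2}\|y\|_\infty^2 . \]

For item 2, write $p_i=\sum_{j\in B}c_jp_j+p^\perp$, where $p^\perp$ is orthogonal to all $p_j$ with $j\in B$. Adding $i$ multiplies $\vol$ by $\|p^\perp\|_2^2/\tau^2$, so $\|p^\perp\|_2^2\le2\tau^2$. Exchanging $j$ for $i$ multiplies $\vol$ by at least $c_j^2$, because projecting onto the span of $\{p_l\}_{l\in B}$ cannot increase a Gram determinant. So $c_j^2\le2$. The claim now follows from $t_i=\sum_{j\in B}c_jt_j+\langle p^\perp,t\rangle$.
\end{proof}

\subsection{Analysis of a Phase}

\begin{lemma}\label{l:phase}
Consider a phase that begins with $\nu:=\|\rho_F\|_\infty$. The total Euclidean length of the moves of $\rho$ in this phase is at most $R\nu$. If the phase does not terminate in step 1, then:
\begin{enumerate}
\item at least one index is removed from $F$;
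\item the next phase begins with $\|\rho_F\|_\infty\le\theta_{j+1}\le\nu/2$, where $j$ is the index chosen in step 3;
\item step 2 has $O(n\log(n/\eta))$ iterations, and $\|\Pi\sigma\|_2$ increases by $O(\eta n\log(n/\eta))$ over the phase.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basis}(1), the move in step 1 has length at most $2n\nu/\tau$, so $\mu\le3n\nu/\tau$. The values of $\gamma$ in step 2 sum to at most $4n\mu$, so by Lemma~\ref{l:halve} its moves have total length at most $8n\mu/\eta$. Altogether the length is at most
\[ \frac{2n\nu}{\tau}+\frac{24n^2\nu}{\tau\eta}\le R\nu . \]

For item 1, let $\tilde\rho$ be the vector after step 1 and $\rho=\tilde\rho+t$ the vector after step 2. Then $t\in\cL$ and $\|t\|_2\le8n\mu/\eta$. Since $\tilde\rho_B=0$, we have $t_B=\rho_B$, and there is $i\in F\setminus B$ with $|\tilde\rho_i|=\mu$. Thus
\[ \mu\le|\rho_i|+|t_i|\le|\rho_i|+2\|\rho_B\|_1+\frac{16n\tau}{\eta}\mu\le2n\|\rho_F\|_\infty+\frac\mu2, \]
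where the second step is Lemma~\ref{l:basis}(2), and the third uses $|B|\le n-1$ and $\tau=\eta/(32n)$. So $\|\rho_F\|_\infty\ge\mu/(4n)\ge\theta_0$, and step 3 removes an index.

For item 2, the indices that stay in $F$ have $|\rho_i|\le\theta_{j+1}$ by the choice of $j$. Moreover,
\[ \theta_{j+1}\le\theta_1=\frac{\tau\mu}{16nR}\le\frac{3\nu}{16R}\le\frac\nu2 . \]

For item 3, step 2 reduces $\gamma$ by the factor $2n\mu/(\eta\theta_n)=8n^2(4R)^n/(\tau\eta)$, up to rounding to a power of two. This takes $O(n\log(n/\eta))$ halvings, and each changes $\Pi\sigma$ by at most $\eta$. The change of $\sigma$ in step 3 has $\ell_1$ norm
\[ \sum_{i\text{ removed}}\frac{|\rho_i|-\sigma_i\rho_i}{|\rho_i|}\le\frac{\gap_F(\rho,\sigma)}{\theta_j}\le\frac{\eta\theta_n}{\theta_j}\le\eta, \]
so it also changes $\Pi\sigma$ by at most $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:balance}]
By Lemma~\ref{l:phase}(1) there are at most $n+1$ phases. Every move lies in $\cL$, so $\rho\in\rho^0+\cL$.

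We check alignment. Suppose that $i$ is removed in a phase with threshold $\theta_j$, so that $|\rho_i|\ge\theta_j$ and $\sigma_i=\sign(\rho_i)$ at that time. The value $\sigma_i$ never changes again. By Lemma~\ref{l:phase}, all later moves of $\rho$ have total length at most
\[ R\theta_{j+1}\Big(1+\frac12+\frac14+\cdots\Big)=\frac{\theta_j}{2}. \]
So the sign of $\rho_i$ never changes either. The indices still in $F$ at termination have $\rho_i=0$. Hence the output is aligned.

Since $\sigma$ starts at $0$, Lemma~\ref{l:phase}(3) gives $\|\Pi\sigma\|_2=O(\eta n^2\log(n/\eta))$, which is at most $\eps$ when $C_0$ is large enough. The running time is dominated by the $O(n^2\log(n/\eps))$ calls to Lemma~\ref{l:halve}, each of cost $O(n^3/\eta^2)=O(n^7\eps^{-2}\log^2(n/\eps))$.

It remains to bound bit sizes. The vector $\sigma$ stays on the grid. Within a phase, $\mu$ equals a coordinate of $\tilde\rho$ up to sign, and every $\gamma$ and $\theta_j$ is $\mu$ times a rational of polynomial size. So, once the outcomes of the comparisons are fixed, each value of $\rho$ in the phase is obtained from its value at the start of the phase by a linear map. The entries of this map are formed from $\Pi$, $\Pi_{BB}^{-1}$, the parameters and grid values, and their size is bounded by a polynomial that is the same in every phase. A product of at most $n+1$ such maps has polynomial size.
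\end{proof}

\section{Putting it Together}\label{s:together}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:weights} with $D=d$ implements step 2. The projection onto $\cL(w)$ is computed by standard strongly polynomial linear algebra, and Theorem~\ref{t:balance} implements step 3. The system in step 4 is solvable because $\rho\in w\circ b+\cL(w)$. With $\eps=1/(4n)$, the two theorems give the stated bounds on operations and bit sizes.

The output satisfies $w\circ r=\rho$, so Lemma~\ref{l:depth} applies and gives
\[ 2d\cdot\depth(\beta)\ge\frac{1-\eps}{1+\eps}\,n\ge(1-2\eps)n=n-\frac12 . \]
The left side is an integer, so it is at least $n$. If the design is balanced, then the $a_i$ span $\R^d$, and all weights are positive by Theorem~\ref{t:weights}. The same computation then applies to the transversal depth.
\end{proof}

\begin{remark}
The triple $(w,H,\sigma)$ is a certificate of depth. With $I$ the support of $w$, a verifier checks that $|I|\ge\kappa$, and that $a_i=\sum_lH_{il}a_l$ and $\kappa w_i|H_{ij}|\le w_j$ for all $i,j\in I$. It then checks that $\sigma$ is aligned with $w\circ r$ and $\eps$-orthogonal to $\cL(w)$. This takes $O(n^3)$ operations.
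\end{remark}

We finish with upper bounds for both notions of depth. The second uses the standard moment curve example and is included for completeness.

\begin{prop}\label{p:tight}
\begin{enumerate}
\item If $2d$ divides $n$, there is an input with a balanced design on which every fit has transversal depth at most $n/(2d)$.
\item For all $n\ge d$, there is an input on which every fit has depth at most $n/(d+1)+d$.
\end{enumerate}
\end{prop}

\begin{proof}
For item 1, write $n=2md$. Take $2m$ copies of each standard basis vector, with responses $1,\dots,2m$. This design is balanced. For the directions $v=\pm e_1$, only the copies of $e_1$ can be counted. One direction counts the responses that are at least $\beta_1$, and the other counts those that are at most $\beta_1$. One of these counts is at most $m$.

For item 2, take distinct reals $x_i$, and let $a_i=(1,x_i,\dots,x_i^{d-1})$ and $b_i=x_i^d$. The residuals of a fit are the values of a monic polynomial $r$ of degree $d$. The directions are the nonzero polynomials $v$ of degree less than $d$.

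If $r$ has a repeated or non-real root, it has a nonnegative quadratic factor $g$. Then $v=-r/g$ makes $rv$ negative away from the roots of $r$, so the depth is at most $d$. Otherwise $r$ has real roots $y_1<\dots<y_d$, which cut the line into $d+1$ open intervals. Consider the directions
\[ \frac{-r}{x-y_1},\qquad\frac{-r}{(x-y_j)(x-y_{j+1})}\quad(1\le j<d),\qquad\frac{r}{x-y_d}. \]
Each makes $rv$ negative everywhere except at the roots and on one of the intervals, and every interval occurs in this way. Some interval contains at most $n/(d+1)$ of the $x_i$.
\end{proof}

\section{Extension to Several Responses}\label{s:multi}

Now let $a_i\in\R^p\setminus\{0\}$ and $b_i\in\R^q$. A fit is a matrix $X\in\R^{q\times p}$, with residuals $r_i:=b_i-Xa_i$. Its \textbf{tangent depth} \cite{Mizera} is
\[ \min_{\Theta\in\R^{q\times p}\setminus\{0\}}\big|\{i\in[n]:r_i^{\Tr}\Theta a_i\ge0\}\big| . \]
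When $a_i=(x_i,1)$, a fit is a $(p-1)$-flat in $\R^{p+q-1}$. Restricting the minimum to $\Theta$ of rank one gives the regression depth of this flat in the sense of Bern and Eppstein \cite{BE}. A lower bound on the tangent depth therefore applies to their notion too.

Here the residuals can rotate as the fit changes, so sign invariance is no longer enough. We can still choose the weights independently of the fit if we work in a larger space.

\begin{theorem}\label{t:multi}
A fit of tangent depth at least $\big\lceil n/(p(2q+p+1))\big\rceil$ can be computed in deterministic strongly polynomial time.
\end{theorem}

\begin{proof}
The pairs $u_i:=(a_ia_i^{\Tr},\,b_ia_i^{\Tr})$ are nonzero vectors in a space of dimension $D:=p(p+1)/2+pq$. Apply Theorem~\ref{t:weights} to them with $\eps=1/(4n)$ to obtain $\kappa$-spread weights $w$. Output any solution $X$ of
\[ \sum_{i=1}^nw_i(b_i-Xa_i)a_i^{\Tr}=0 . \]
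These are the normal equations of a weighted least squares problem, so a solution exists.

Fix $\Theta\ne0$ and let $t_i:=w_ir_i^{\Tr}\Theta a_i$. The quantity $r_i^{\Tr}\Theta a_i=b_i^{\Tr}\Theta a_i-a_i^{\Tr}X^{\Tr}\Theta a_i$ is a fixed linear function of $u_i$, so $t\in\cL(w)$. The normal equations give $\sum_it_i=0$. If $t=0$, every index of positive weight is counted, and there are at least $\kappa$ of these. Otherwise the positive entries of $t$ sum to $\|t\|_1/2$ and each is at most $\|t\|_1/\kappa$, so there are at least $\kappa/2$ of them.

In both cases $2D$ times the count is an integer that is at least $n/(1+\eps)>n-1$. Since $2D=p(2q+p+1)$, the theorem follows.
\end{proof}

\begin{remark}
For $p=1$ and $a_i=1$, this is the centerpoint bound $n/(2(q+1))$ of \cite{DD}, obtained here without square roots. In general the bound is within a factor $2+(p+1)/q$ of the existence bound $n/(pq+1)$. Together with Theorem~\ref{t:main}, this gives a constant factor when $q=1$ or $q=\Omega(p)$. We do not obtain a constant factor in the range $2\le q\ll p$, and leave it open.
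\end{remark}

\begin{thebibliography}{99}

\bibitem{ABET} N.~Amenta, M.~Bern, D.~Eppstein and S.-H.~Teng. Regression depth and center points. \emph{Discrete \& Computational Geometry} 23, 2000.

\bibitem{Barthe} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Inventiones Mathematicae} 134, 1998.

\bibitem{BE} M.~Bern and D.~Eppstein. Multivariate regression depth. \emph{Discrete \& Computational Geometry} 28, 2002.

\bibitem{Cher} Y.~Cherapanamjeri. Computing approximate centerpoints in polynomial time. In \emph{FOCS}, 2024.

\bibitem{DR} D.~Dadush and A.~Ramachandran. Strongly polynomial frame scaling to high precision. In \emph{SODA}, 2024.

\bibitem{DKT} I.~Diakonikolas, D.~Kane and C.~Tzamos. Forster decomposition and learning halfspaces with noise. In \emph{NeurIPS}, 2021.

\bibitem{DD} K.~Dutta and S.~Dutta. Centerpoints, Tverberg partitions and colorful choices via Forster decomposition. arXiv:2612.19446, 2026.

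\bibitem{DP} K.~Dutta and K.~Pisula. Near-optimal centerpoints in polynomial time in the ambient dimension. arXiv:2611.24780, 2026.

\bibitem{FP} M.~Fiedler and V.~Pt\'ak. Diagonally dominant matrices. \emph{Czechoslovak Mathematical Journal} 17, 1967.

\bibitem{Forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{Journal of Computer and System Sciences} 65, 2002.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Haj} M.~Hajiaghayi. Exact Tverberg partitions and colorful Carath\'eodory in polynomial time. arXiv:2612.17339, 2026.

\bibitem{JP} D.~S.~Johnson and F.~P.~Preparata. The densest hemisphere problem. \emph{Theoretical Computer Science} 6, 1978.

\bibitem{Knuth} D.~E.~Knuth. Semi-optimal bases for linear dependencies. \emph{Linear and Multilinear Algebra} 17, 1985.

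\bibitem{vKMRSSS} M.~van Kreveld, J.~S.~B.~Mitchell, P.~Rousseeuw, M.~Sharir, J.~Snoeyink and B.~Speckmann. Efficient algorithms for maximum regression depth. \emph{Discrete \& Computational Geometry} 39, 2008.

\bibitem{LS} S.~Langerman and W.~Steiger. The complexity of hyperplane depth in the plane. \emph{Discrete \& Computational Geometry} 30, 2003.

\bibitem{LTF} Y.~Li, J.~Tang and C.~Fang. Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations. arXiv:2612.15390, 2026.

\bibitem{MYZ} R.~D.~Martin, V.~J.~Yohai and R.~H.~Zamar. Min-max bias robust regression. \emph{Annals of Statistics} 17, 1989.

\bibitem{Mizera} I.~Mizera. On depth and deep points: a calculus. \emph{Annals of Statistics} 30, 2002.

\bibitem{OpenAI} OpenAI. Strongly polynomial linear programming. Preprint, November 2026.

\bibitem{RH1} P.~J.~Rousseeuw and M.~Hubert. Regression depth. \emph{Journal of the American Statistical Association} 94, 1999.

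\bibitem{RH2} P.~J.~Rousseeuw and M.~Hubert. Depth in an arrangement of hyperplanes. \emph{Discrete \& Computational Geometry} 22, 1999.

\bibitem{Tardos} \'E.~Tardos. A strongly polynomial algorithm to solve combinatorial linear programs. \emph{Operations Research} 34, 1986.

\end{thebibliography}

\end{document}
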